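\documentclass[11pt]{article}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newenvironment{claimth}[1]{\par\medskip\noindent\underline{Claim #1:}\space}{\par}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill $\blacksquare$\par\medskip}

\setlist[enumerate]{itemsep=0em}

\title{A short proof of the structure theorem for\\ full immersions in group-labeled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan described the structure of the $4$-edge-connected Eulerian group-labeled graphs in which no immersion of a fixed graph uses all of the edges. We give a short proof of their theorem, for every finite group.
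\end{abstract}

\section{Introduction}

In this paper we simplify the proof of the structure theorem for excluded full immersions, due to Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan~\cite{EMMPW}.

An immersion of $H$ in $G$ represents the vertices of $H$ by distinct vertices of $G$, and the edges of $H$ by edge-disjoint trails. It is \emph{full} when no edge of $G$ is left over. Graphs with an excluded immersion were described by DeVos, McDonald, Mohar, and Scheide~\cite{DMMS} and by Wollan~\cite{Wollan}. McCarty, McFarland, and Wollan~\cite{MMW} extended the description to graphs labeled over a finite group, where each trail must also have a prescribed label. Labels are what make fullness difficult: the leftover edges of an Eulerian graph can always be spliced into the trails, but doing so may spoil their labels. The theorem of~\cite{EMMPW} says that for $4$-edge-connected Eulerian graphs, fullness nevertheless adds just one outcome to the structure theorem, namely a parity obstruction.

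The subject is motivated by vertex-minors of graphs that are close to circle graphs. With this application in mind, McCarty~\cite{McCarty} proved a min-max theorem for decomposing a $\mathbb{Z}_2$-labeled graph into non-zero circuits through a root. Barabash, Geelen, McCarty, McFarland, and Wollan~\cite{BGMMW} recently generalized that theorem, and used it to test for full immersions in $4$-regular graphs labeled by binary vectors. We do not need either min-max theorem.

Like the original proof, ours is a reduction to the theorem of~\cite{MMW} on ordinary immersions, which is stated below as Theorem~\ref{thm:MMW}. This reduction occupies Sections~2--4 of~\cite{EMMPW}. Here it is proved from first principles, with a single extremal argument.

Graphs are finite, and loops and parallel edges are allowed. A loop contributes two to the degree of its vertex. For $U\subseteq V(G)$, the sets of edges with exactly one end and with both ends in $U$ are denoted by $\delta(U)$ and $E(U)$. A graph is \emph{even} if all its degrees are even, and \emph{Eulerian} if it is also connected.

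\subsection{Group-labeled graphs}

Every edge $e$, even a loop, has two opposite orientations $\vec e$ and $\vec e^{\,-1}$. For a group $\Gamma$, a \emph{$\Gamma$-labeled graph} $(G,\gamma)$ is a graph $G$ together with a label $\gamma(\vec e)\in\Gamma$ for each oriented edge, where opposite orientations have inverse labels. To \emph{shift} by $\alpha\in\Gamma$ at a vertex $v$, multiply the labels of the oriented edges leaving $v$ by $\alpha$ on the left, and the labels of those entering $v$ by $\alpha^{-1}$ on the right. Any labeling reached from $\gamma$ by such operations is a \emph{shifting} of $\gamma$.

A \emph{trail} is a walk along oriented edges that uses no edge twice, and a \emph{circuit at $v$} is a trail from $v$ to $v$. The label $\gamma(T)$ of a trail $T$ is the ordered product of the labels along it. We write $T^{-1}$ for the reverse of $T$, and $TT'$ for a concatenation. It is convenient to allow \emph{empty} trails, which have one vertex, no edges, and label~$1$.

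Let $\Sigma$ be the subgroup of $\Gamma$ generated by all squares. It is normal, and every element of $\Gamma/\Sigma$ is its own inverse. Hence $\Gamma/\Sigma$ is abelian, and for finite $\Gamma$ it is isomorphic to $\mathbb{Z}_2^r$ for some $r\geq 0$. The two labels of an edge have the same image in $\Gamma/\Sigma$. The \emph{total label} $\sigma(G,\gamma)\in\Gamma/\Sigma$ is the product of these images, one for each edge. Shifting by $\alpha$ at $v$ multiplies it by the image of $\alpha^{\deg(v)}$, so shifting does not change the total label of an even graph.

\subsection{Immersions}

An \emph{immersion} of $(H,\gamma_H)$ in $(G,\gamma_G)$ consists of a shifting $\gamma$ of $\gamma_G$, an injection $\varphi\colon V(H)\to V(G)$, and pairwise edge-disjoint non-empty trails $(T_e: e\in E(H))$ of $G$ with the following property. For a chosen orientation $\vec e$ of each edge $e$, say from $u$ to $v$, the trail $T_e$ runs from $\varphi(u)$ to $\varphi(v)$ and satisfies $\gamma(T_e)=\gamma_H(\vec e)$. We call the $T_e$ the \emph{branch trails}. The immersion is \emph{full} if they partition $E(G)$. When $G$ is Eulerian, a full immersion therefore forces $\sigma(G,\gamma_G)=\sigma(H,\gamma_H)$.

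Our reduction says that this necessary condition is sufficient once $G$ contains a certain star with loops. Let $\Gamma$ be a group of finite order $q$, let $H$ be a graph, and put $\ell=|E(H)|+2q^2$. Define a $\Gamma$-labeled graph $H^*$ on $V(H)$ and one new vertex $x$, with the following edges:
\begin{enumerate}
    \item for each $v\in V(H)$, exactly $\deg_H(v)$ edges between $x$ and $v$, labeled $1$;
    \item for each maximal proper subgroup $\Lambda$ of $\Gamma$, a separate set of $2q\ell$ loops at $x$, labeled by an arbitrary element of $\Gamma\setminus\Lambda$.
\end{enumerate}

\begin{restatable}{thm}{reduction}
\label{thm:reduction}
Let $\Gamma$ be a finite group, let $H$ be an even graph with at least one edge, and let $(G,\gamma_G)$ be a $4$-edge-connected Eulerian $\Gamma$-labeled graph containing an immersion of $H^*$. Then $(G,\gamma_G)$ contains a full immersion of $(H,\gamma_H)$ for every $\Gamma$-labeling $\gamma_H$ of $H$ with $\sigma(H,\gamma_H)=\sigma(G,\gamma_G)$.
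\end{restatable}

This is \cite[Theorem~4.1]{EMMPW} with a different auxiliary graph.

\subsection{The structure theorem}

A \emph{tree-cut decomposition} of $G$ is a tree whose nodes carry pairwise disjoint, possibly empty, sets of vertices that together cover $V(G)$. These sets are its \emph{bags}. To form the \emph{torso} of a bag, delete its node from the tree. For each resulting subtree whose bags are not all empty, identify the vertices of $G$ in those bags to one \emph{new vertex}, and delete the loops at that vertex.

Let $(G,\gamma)$ be $\Gamma$-labeled and let $B\subseteq V(G)$. Suppose that $\tilde\gamma$ is a shifting of $\gamma$, that $\delta(B)\subseteq X\subseteq\delta(B)\cup E(B)$, and that some proper subgroup of $\Gamma$ contains the $\tilde\gamma$-labels of all edges in $E(B)\setminus X$. Then $(X,\tilde\gamma)$ is a \emph{certificate} for $B$, of \emph{value} $|\delta(B)|+2|X\cap E(B)|$.

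The following theorem concerns immersions that need not be full. Apart from the existence of Eulerian circuits, it is the only result we use without proof.

\begin{thm}[{McCarty, McFarland, and Wollan \cite[Theorem~2.1]{MMW}}]
\label{thm:MMW}
Let $\Gamma$ be a finite group, let $k,n\geq1$ be integers, and put $t=4kn|\Gamma|^{6+\lfloor\log_2|\Gamma|\rfloor}$. Let $F$ be a $\Gamma$-labeled graph with $n$ vertices, each incident with at most $k$ edges. Every $2$-edge-connected $\Gamma$-labeled graph with no immersion of $F$ has a shifting $\tilde\gamma$ and a tree-cut decomposition in which each bag $B$ has at least one of these properties:
\begin{enumerate}
    \item in the torso of $B$, all new vertices have degree at most $t$, and at most $n|\Gamma|$ vertices have larger degree;
    \item $B$ has a certificate $(X,\tilde\gamma)$ of value at most $t$.
\end{enumerate}
\end{thm}

Degrees in~\cite{MMW} ignore loops, while we count them as in~\cite{EMMPW}. To pass to our convention, take each bag with the first property, and move each of its vertices $v$ with $|\delta(\{v\})|\leq t$ to a new adjacent leaf bag $\{v\}$. Then $v$ becomes a new vertex of the old torso and loses its loops there, the bag $\{v\}$ has the first property, and the other bags and torsos are unaffected.

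We can now state the main theorem.

\begin{restatable}[{\cite[Theorem~1.4]{EMMPW}}]{thm}{fullStructure}
\label{thm:main}
For every finite group $\Gamma$ and every even $\Gamma$-labeled graph $(H,\gamma_H)$ with $E(H)\neq\emptyset$, there is a positive integer $t=t(\Gamma,H)$ with this property. Each $4$-edge-connected Eulerian $\Gamma$-labeled graph $(G,\gamma_G)$ without a full immersion of $(H,\gamma_H)$ satisfies at least one of the following.
\begin{enumerate}
    \item The edge labels of $(G,\gamma_G)$ and those of $(H,\gamma_H)$ have different sums in some quotient $\Gamma/\Gamma'\cong\mathbb{Z}_2^r$, where $r\geq 0$.
    \item For some shifting $\tilde\gamma$ of $\gamma_G$ and some tree-cut decomposition of $G$, each bag $B$ has at least one of these properties:
    \begin{enumerate}
        \item in the torso of $B$, all new vertices have degree at most $t$, and at most $t$ vertices have larger degree;
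        \item $B$ has a certificate $(X,\tilde\gamma)$ of value at most $t$.
    \end{enumerate}
\end{enumerate}
\end{restatable}

\subsection{Outline}

The proof in~\cite{EMMPW} treats one subgroup at a time. It first turns a packing of circuits labeled outside that subgroup into a decomposition, using closures, ear decompositions, and a rank function. It then uncrosses the decomposition from an immersion found earlier, and repeats both steps along a chain of subgroups.

In Section~\ref{sec:decomposing} we use a rerouting that changes only one trail and keeps its ends. Each trail can therefore have its own ends and its own forbidden subgroup, and all of them are handled at once. No ear decompositions, uncrossing, or induction on subgroups are needed. In Section~\ref{sec:full} we concatenate the resulting trails to prove Theorems~\ref{thm:reduction} and~\ref{thm:main}. The near-full immersion theorem of~\cite{EMMPW}, an intermediate step there, follows as a corollary.

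\section{Decomposing into trails that avoid prescribed subgroups}
\label{sec:decomposing}

A \emph{demand} in a $\Gamma$-labeled graph is a triple $(u,v,\Lambda)$, where $u$ and $v$ are vertices, possibly equal, and $\Lambda$ is either a subgroup of $\Gamma$ or the empty set. A trail \emph{satisfies} this demand if it is non-empty, runs from $u$ to $v$, and has label outside $\Lambda$. All we use about $\Lambda$ is that $a,b,c\in\Lambda$ implies $ab^{-1}c\in\Lambda$.

The goal of this section is to show that if every demand can be satisfied twice, then we can cover all edges while still satisfying every demand once.

\begin{thm}
\label{thm:decomposition}
Let $\Gamma$ be a group, let $(G,\gamma)$ be a $4$-edge-connected Eulerian $\Gamma$-labeled graph, and let $(u_i,v_i,\Lambda_i)$, for $1\leq i\leq m$, be a non-empty list of demands, with repetitions allowed. Suppose that there are $2m$ pairwise edge-disjoint trails $P_1,Q_1,\dots,P_m,Q_m$ such that $P_i$ and $Q_i$ both satisfy the $i$th demand. Then $E(G)$ can be partitioned into non-empty trails $P_1',Q_1',\dots,P_m',Q_m'$ such that, for each $i$, both $P_i'$ and $Q_i'$ run from $u_i$ to $v_i$, and $\gamma(P_i')\notin\Lambda_i$.
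\end{thm}

For circuits at a single root and a single subgroup, results of this kind are \cite[Corollary~1.3]{McCarty} for $\mathbb{Z}_2$ and \cite[Theorem~2.1]{EMMPW} for all groups. We keep the plan of the latter proof, which is to make each trail meet at most one unused component and each unused component meet at least two trails. The argument for Claim~1 comes from there as well. The main change is the proof of Claim~2, where we exchange part of a trail for part of an unused component. This is in the spirit of the classical rerouting arguments for non-separating cycles that go back to Tutte~\cite{Tutte}.

\begin{proof}
Call a family $P_1,Q_1,\dots,P_m,Q_m$ as in the hypothesis a \emph{packing}, and call $P_i$ and $Q_i$ \emph{partners}. Delete the edges of a packing from $G$. The components that still have an edge are its \emph{unused components}. They are Eulerian, because $G$ is Eulerian and each $P_iQ_i^{-1}$ is a circuit. A trail and an unused component \emph{meet} if they share a vertex. As $G$ is connected, every unused component meets some trail of the packing.

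Suppose that an unused component $K$ meets only one trail $T$ of the packing. Write
\[
T=AIB,
\]
where $A$ ends at the first visit of $T$ to $V(K)$, and $B$ starts at the last such visit. The ends of $T$ lie on its partner, so they are not in $K$. Thus $A$ and $B$ are non-empty, though $I$ may be empty. Define the \emph{depth} of $K$ to be the positive integer $|E(A)|+|E(B)|$. An unused component that meets at least two trails of the packing has depth~$0$.

Choose a packing so that
\begin{enumerate}[label=(\roman*)]
    \item\label{c:number} the number of unused components is minimum, and
    \item\label{c:depth} subject to this, the sum of their depths is minimum.
\end{enumerate}
Condition~\ref{c:number} has the following consequence.
\begin{itemize}
    \item[$(*)$] Let $T$ be a trail of the packing, with demand $(u,v,\Lambda)$. If the edge set of a trail from $u$ to $v$ consists of $E(T)$ and all edges of one or more unused components, then its label is in $\Lambda$.
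\end{itemize}
Indeed, that trail could otherwise replace $T$, leaving fewer unused components.

\begin{claimth}{1}
Each trail of the packing meets at most one unused component.
\end{claimth}
\begin{claimproof}
Suppose that $T$, with demand $(u,v,\Lambda)$, meets two. We can then write $T=T_1T_2T_3$ so that one of these components has an Eulerian circuit $C$ at the last vertex of $T_1$, and the other has an Eulerian circuit $D$ at the last vertex of $T_2$. Cancellation gives
\[
\gamma(T)=\gamma(T_1T_2DT_3)\,\gamma(T_1CT_2DT_3)^{-1}\,\gamma(T_1CT_2T_3).
\]
By $(*)$, the three trails on the right have labels in $\Lambda$. So $\gamma(T)\in\Lambda$, a contradiction.
\end{claimproof}

\begin{claimth}{2}
Each unused component meets at least two trails of the packing.
\end{claimth}
\begin{claimproof}
Suppose that $K$ meets only the trail $T$, with demand $(u,v,\Lambda)$. Write $T=AIB$ as above, where $I$ runs from $y$ to $z$. Cut an Eulerian circuit of $K$ at $y$ and $z$ to obtain two trails $J_1,J_2$ from $y$ to $z$ that partition $E(K)$; if $y=z$, one may be empty. Cancellation now gives
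\[
\gamma(T)=\gamma(AIJ_2^{-1}J_1B)\,\gamma(AJ_1B)^{-1}\,\gamma(AJ_2B).
\]
The first factor is in $\Lambda$ by $(*)$, so one of $AJ_1B$ and $AJ_2B$ has label outside $\Lambda$. After interchanging the names $J_1$ and $J_2$ if necessary, it is $T'=AJ_1B$. Replacing $T$ by $T'$ gives a new packing.

The unused components other than $K$ are vertex-disjoint from $K$ and, by Claim~1, from $T$. Hence they are unused components of the new packing, with the same depths. The remaining unused edges form the circuit $IJ_2^{-1}$. By~\ref{c:number} this circuit is non-empty, so it forms an unused component $K'$. By~\ref{c:depth} the depth of $K'$ is at least $|E(A)|+|E(B)|>0$. In particular, $K'$ meets no trail of the new packing except $T'$. Since $y,z\in V(K')$, the first visit of $T'$ to $V(K')$ is no later than the end of $A$, and the last is no earlier than the start of $B$. The bound on the depth forces equality in both places.

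Put $U=V(K)\cup V(K')$, and return to the original packing. We have shown that $U$ is disjoint from every trail other than $T$ and from every unused component other than $K$. Every edge of $I$ and of $K$ has both ends in $U$. Finally, $A$ visits $U$ only at its end, and $B$ only at its start. Therefore $\delta(U)$ consists of the last edge of $A$ and the first edge of $B$. This contradicts the $4$-edge-connectivity of~$G$.
\end{claimproof}

For each unused component, use Claim~2 to select a pair of trails that meet it. By Claim~1 these pairs are disjoint, so they form a matching on the set of $2m$ trails. The pairs of partners form another matching. A union of two matchings is bipartite, so we can color the trails red and blue so that every pair of either kind receives both colors. Splice an Eulerian circuit of each unused component into the blue trail of its selected pair. The trails now partition $E(G)$, all have their original ends, and the red ones are unchanged. Of the two trails for the $i$th demand, let $P_i'$ be the red one and $Q_i'$ the blue one.
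\end{proof}

\section{Making an immersion full}
\label{sec:full}

Theorem~\ref{thm:decomposition} only keeps labels outside of subgroups. To obtain exact labels we use a standard observation, a variant of the argument that bounds the diameter of a Cayley graph (compare \cite[Lemma~4.1]{MMW}).

\begin{lemma}
\label{lem:products}
Let $S_1,\dots,S_q$ be generating sets of a group of order at most $q$. Then each element of the group equals $s_1s_2\cdots s_q$ for some choice of $s_i\in S_i\cup\{1\}$.
\end{lemma}
\begin{proof}
Put $M_0=\{1\}$ and $M_i=M_{i-1}\cup M_{i-1}S_i$. These sets cannot grow at all $q$ steps, so $M_{i-1}S_i\subseteq M_{i-1}$ for some $i$. Since the group is finite and generated by $S_i$, the set $M_{i-1}$ is the whole group, and hence so is $M_q$.
\end{proof}

We now prove the reduction, which we state again. The last step, in which pairs of equally labeled circuits cancel a product of squares, is adapted from the proof of \cite[Theorem~4.1]{EMMPW}.

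\reduction*

\begin{proof}
Recall that $q=|\Gamma|$ and $\ell=|E(H)|+2q^2$. Fix an immersion of $H^*$, with shifting $\gamma$, and identify the vertices of $H^*$ with their images in $G$. Since $G$ is Eulerian, $\sigma(G,\gamma)=\sigma(G,\gamma_G)=\sigma(H,\gamma_H)$.

Take $\deg_H(v)/2$ copies of the demand $(x,v,\emptyset)$ for each $v\in V(H)$, and $q\ell$ copies of the demand $(x,x,\Lambda)$ for each maximal proper subgroup $\Lambda$. The branch trails supply two trails for each demand. So Theorem~\ref{thm:decomposition} partitions $E(G)$ into
\begin{enumerate}
    \item $\deg_H(v)$ non-empty trails from $x$ to $v$ for each $v\in V(H)$, called \emph{spokes}, and
    \item a set $\mathcal{C}$ of circuits at $x$, which contains pairwise disjoint subsets $\mathcal{C}_\Lambda$, each consisting of $q\ell$ circuits with labels outside $\Lambda$.
\end{enumerate}
If we take one circuit from each $\mathcal{C}_\Lambda$, then no maximal proper subgroup contains all their labels, so the labels generate $\Gamma$. In this way we find $q\ell$ disjoint subsets of $\mathcal{C}$ whose labels generate $\Gamma$. (They are empty if $\Gamma$ is trivial.) Arrange them into $\ell$ \emph{batches} of $q$ subsets each. By Lemma~\ref{lem:products}, from any batch we can build a possibly empty circuit at $x$ with any label we choose, by concatenating some of the circuits in that batch.

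Choose an orientation $\vec e$ of each edge $e$ of $H$. Assign to $e$ a spoke $R_e$ ending at the tail of $\vec e$ and a spoke $S_e$ ending at its head, so that every spoke is assigned exactly once. Using one batch per edge, build a circuit $C_e$ with label $\gamma(R_e)\gamma_H(\vec e)\gamma(S_e)^{-1}$. The trails
\[
T_e=R_e^{-1}C_eS_e
\]
form an immersion of $(H,\gamma_H)$. It remains to arrange all other edges of $G$ into a circuit at $x$ with label~$1$.

Let $a_1,\dots,a_{q^2}$ be a list of the elements of $\Gamma$, repeated $q$ times in succession. Apply Lemma~\ref{lem:products} to the group $\Sigma$, taking each generating set to be the set of all squares of elements of $\Gamma$. It shows that every element of $\Sigma$ is the product of a subsequence of $a_1^2,\dots,a_{q^2}^2$. From the remaining $2q^2$ batches, build two circuits $X_j$ and $Y_j$ with label $a_j$ for each $j$. Let $Z$ be the concatenation, in any order, of all circuits in $\mathcal{C}$ that are not part of any $C_e$, $X_j$, or $Y_j$.

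The trails $T_e$, $X_j$, $Y_j$, and $Z$ partition $E(G)$. In $\Gamma/\Sigma$, the labels of the $T_e$ multiply to $\sigma(H,\gamma_H)=\sigma(G,\gamma)$, and the labels of $X_j$ and $Y_j$ cancel. Thus $\gamma(Z)\in\Sigma$. Now $X_jY_j$ has label $a_j^2$, while $X_jY_j^{-1}$ has label $1$. We can therefore choose signs $\varepsilon_j\in\{1,-1\}$ so that the circuit
\[
W=Z\,X_1Y_1^{\varepsilon_1}\,X_2Y_2^{\varepsilon_2}\cdots X_{q^2}Y_{q^2}^{\varepsilon_{q^2}}
\]
has label $1$. For one edge $e$ of $H$, replace $T_e$ by $R_e^{-1}WC_eS_e$. The resulting immersion is full.
\end{proof}

Although it is not needed for the main theorem, we record how \cite[Theorem~1.2]{EMMPW} follows. For $v\in V(H)$, an immersion of $H$ is \emph{$v$-near-full} if the edges it leaves unused, if there are any, form a connected subgraph containing the image of $v$.

\begin{corollary}
For every finite group $\Gamma$ and every $\Gamma$-labeled graph $(H,\gamma_H)$, there is a $\Gamma$-labeled graph $F$ such that each $4$-edge-connected Eulerian $\Gamma$-labeled graph with an immersion of $F$ has a $v$-near-full immersion of $(H,\gamma_H)$ for all $v\in V(H)$.
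\end{corollary}
\begin{proof}
Form an even graph $H_v$ from $H$ by adding a loop at $v$ and an edge from $v$ to every other vertex of odd degree. Let $F$ be the disjoint union of the labeled graphs $H_v^*$. Given a host graph and $v$, extend $\gamma_H$ to $H_v$, choosing the label of the new loop so that the total label agrees with that of the host. Theorem~\ref{thm:reduction} gives a full immersion of $H_v$ with this labeling. Discard the branch trails of the added edges, all of which contain the image of~$v$.
\end{proof}

Finally, we deduce the structure theorem.

\fullStructure*

\begin{proof}
Put $n=|V(H^*)|$, $k=|E(H^*)|$, and $t=4kn|\Gamma|^{6+\lfloor\log_2|\Gamma|\rfloor}$. If $\sigma(G,\gamma_G)\neq\sigma(H,\gamma_H)$, then the first outcome holds with $\Gamma'=\Sigma$. Otherwise Theorem~\ref{thm:reduction} shows that $(G,\gamma_G)$ has no immersion of $H^*$. Since $n|\Gamma|\leq t$, Theorem~\ref{thm:MMW} with $F=H^*$ gives the second outcome.
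\end{proof}

\section*{Declaration of AI use}

This paper, including its proofs, was written by the AI system Claude.

\end{document}
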